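\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\ML}{\mathrm{MLdegree}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Maximum Likelihood Estimation for\\ Latent Class Models with Two Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the maximum likelihood degree of every latent class model with two classes, that is, of the secant variety of every Segre--Veronese variety.
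The formula is a finite combination of Euler characteristics of toric and linear arrangements.
We evaluate it for mixtures of two binomial distributions, for symmetric matrices, and for four binary variables.
\end{abstract}

\section{Introduction}

Latent class models are basic objects in both statistics and geometry.
In statistics, they describe variables that become independent once a hidden class is known \cite{Goo}.
In geometry, they are varieties of tensors of low rank.

This article concerns the models with two classes.
There are $k$ groups of observed variables, and group $j$ consists of $d_j\geq 1$ identically distributed variables with $m_j\geq 2$ states.
We assume that $D=\sum_j d_j\geq 2$.
The joint distribution is a tensor
\[
p\,=\,\pi\, x_1^{\otimes d_1}\otimes\cdots\otimes x_k^{\otimes d_k}\,+\,(1-\pi)\,y_1^{\otimes d_1}\otimes\cdots\otimes y_k^{\otimes d_k},\qquad x_j,y_j\in\mathbb R^{m_j}.
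\]
Its distinct entries $p_a$ are indexed by
\[
A(m)=\{a=(a_1,\ldots,a_k): a_j\in\NN^{m_j},\ |a_j|=d_j\},
\]
where $|\cdot|$ is the sum of coordinates.
The Zariski closure of the model is the secant variety $X=X_{m,d}$ of the Segre--Veronese variety $Y=\prod_j\PP^{m_j-1}$.
We write $p_+$ for the sum of all entries of $p$.
For a subset $Z\subseteq X$, we write $Z^\circ$ for the part of $Z$ where $p_+\prod_a p_a\neq0$.

Given counts $u\in\NN^{A(m)}$, one fits the model by maximizing the \emph{log-likelihood function}
\[
\sum_a u_a\log(p_a)-\Big(\sum_a u_a\Big)\log(p_+).
\]
The \emph{maximum likelihood degree} (ML degree) of $X$ is the number of complex critical points of this function on the smooth locus of $X^\circ$, for generic $u$ \cite{CHKS,HS}.

The first values for these models go back to Ho\c{s}ten, Khetan and Sturmfels \cite{HKS}, who found ML degree $12$ for a mixture of two coins tossed four times.
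Hauenstein, Rodriguez and Sturmfels \cite{HRS} computed tables for matrices and symmetric matrices.
Rodriguez and Wang \cite{RW} then solved the case $d=(1,1)$ of two-way tables by a recursion.
For tensors, Sturmfels and Telen \cite[Table 4]{ST} obtained several symmetric cases numerically, and Gross and Rodriguez \cite{GR} gave a lower bound for $2\times2\times2\times2$ tables.
To our knowledge, no formula was known for $D\geq3$, apart from formats that reduce to matrices.
Our main result is a formula for all $m$ and $d$.

The formula has two ingredients.
The first is a pair of invariants of the configurations $A(n)$, where $n\in\ZZ_{>0}^k$ and $d$ is fixed.
Let $\Lambda(n)$ be the lattice spanned by $A(n)$, and let $r(n)$ be its rank. Set
\[
E(n)=\sum_{\substack{S\subseteq A(n)\\ \mathrm{rk}\,S=r(n)}}(-1)^{|S|}\,[\Lambda(n):\ZZ S],
\qquad
L(n)=\sum_{S\subseteq A(n)}(-1)^{|S|}\,\big(r(n)-\mathrm{rk}\,S\big).
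\]
Up to sign, $E(n)$ counts the regions of a real toric arrangement \cite{Moci}, and $L(n)$ is the beta invariant of a matroid.
We extend $E$ and $L$ linearly to polynomials divisible by $\theta_1\cdots\theta_k$, by setting $E(\theta^n)=E(n)$ and $L(\theta^n)=L(n)$.

The second ingredient is a pair of such polynomials.
Let $I=\{j:d_j=1\}$. For $s=0,1,2$, put
\[
\mu_{j,s}=(\theta_j+s)^{m_j}-s^{m_j},\qquad
\nu_{j,s}=\theta_j\big((\theta_j+s)^{m_j}-(\theta_j+s-1)^{m_j}\big),\qquad
g_{j,s}=d_j\Big(1-\frac{\mu_{j,0}}{\nu_{j,s}}\Big).
\]
Write $\bar\mu_s=\prod_j\mu_{j,s}$ and $\mu_j''=\mu_{j,2}-2\mu_{j,1}+\mu_{j,0}$, and define $\bar\nu_s$ and $\nu_j''$ in the same way. The polynomials are
\begin{align*}
F&=2\bar\mu_1+2\bar\nu_1\Big(\sum_j g_{j,1}-1\Big)-\bar\nu_0\Big(\sum_j g_{j,0}-1\Big)
+\sum_{j\in I}\frac{\bar\nu_0}{\nu_{j,0}}\Big(\mu_j''+\nu_j''\sum_{l\neq j}g_{l,0}\Big),\\
G&=\bar\nu_0+\sum_{j\in I}\Big(\frac{\bar\nu_0}{\nu_{j,0}}(\nu_{j,1}-\nu_{j,0})-\frac{\bar\mu_0}{\mu_{j,0}}(\nu_{j,1}-\mu_{j,1})\Big).
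\end{align*}
We also set $b_j=m_j-1$, $N=\sum_j b_j=\dim Y$ and $\delta=\sum_{j\in I}\max(0,2b_j-N)$.
Let $\gamma$ be the Euler characteristic of the complement of a general hyperplane section of $Y$.
It is the coefficient of $\prod_j z_j^{b_j}$ in $\prod_j(1+z_j)^{m_j}/(1+\sum_j d_jz_j)$.
Finally, let $\mathcal J$ be the collection of sets $J\subseteq[k]$ with $d(J):=\sum_{j\in J}d_j=2$.
For $J\in\mathcal J$, let $N_J=\sum_{l\notin J}b_l$, and let $X_J$ be the matrix model formed by the groups in $J$.

\begin{theorem}\label{thm:main}
If $d=(1,1)$, then $X$ has ML degree $\frac12(-1)^{N+1}(L(G)-\delta-1)$.
If $d=(2)$, then $X$ has ML degree $\frac12((-1)^NL(G)-1)$.
If $D\geq3$, then
\begin{align*}
\ML(X)\,=\,\,&(-1)^{N+1}\Big(\tfrac12E(F)+L(G)+\gamma-\delta\Big)+\tfrac32(-1)^\delta\\
&+\sum_{j\in I}(-1)^{m_j}(2^{b_j}-1)+\sum_{J\in\mathcal J}\kappa_J\,\ML(X_J),
\end{align*}
where $\kappa_J=(-1)^{N_J+|J|+1}\max(0,|J|+1-N_J)$.
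\end{theorem}

The last sum is zero when all $N_J\geq3$. Here are three special cases.

\begin{corollary}\label{cor:cases}
\begin{enumerate}
\item The mixture of two binomial distributions with $d\geq3$ trials has ML degree
\[
4+\frac d2\Big(\sum_{e=1}^d(d+1-e)\varphi(e)-9\Big),
\]
where $\varphi$ is Euler's totient function.
\item The variety of symmetric $m\times m$ matrices of rank at most two has ML degree $(\mathrm{Fub}_m-1)/2$, where $\mathrm{Fub}_m$ is the number of ordered set partitions of $[m]$.
\item The model with two classes and four binary variables has ML degree $1869$.
\end{enumerate}
\end{corollary}

The first values in parts 1 and 2 are shown below. They agree with the numerical results of \cite{ST} and \cite{HRS} wherever those are available.
\[
\begin{array}{cccccccc}
\toprule
d \textrm{ or } m & 3&4&5&6&7&8&9\\
\midrule
\textrm{binomial mixtures}&1&12&39&82&158&268&427\\
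\textrm{symmetric matrices}&6&37&270&2\,341&23\,646&272\,917&3\,543\,630\\
\bottomrule
\end{array}
\]

In Section~\ref{sec:proof}, we prove Theorem~\ref{thm:main}.
As in \cite{RW}, we express the ML degree as an Euler characteristic weighted by the local Euler obstruction.
To compute Euler characteristics, we divide by a torus and integrate over the fibers, a technique used for the Grassmannian of lines in \cite{Fri}.
To compute the Euler obstruction, we use the toric charts of \cite{KMZ,MOZ}.
In Section~\ref{sec:cases}, we prove Corollary~\ref{cor:cases} and compare the theorem with further known values.

\section{The ML Degree of the Two-Class Model}\label{sec:proof}

We write $\int_Z\phi$ for the integral of a constructible function $\phi$ with respect to the Euler characteristic $\chi$.
This integral can be computed fiber by fiber along any morphism.
A variety with a free $\CC^*$-action has $\chi=0$.
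In the torus $(\CC^*)^m/\CC^*$ with $m\geq2$, a hyperplane whose coefficients are all nonzero has $\chi=(-1)^m$.
It follows that $\chi(Y^\circ)=(-1)^N$.

The variety $X$ is usually singular, so we need MacPherson's local Euler obstruction $\Eu_X$.
This constructible function is a local invariant, equals $1$ at smooth points, and is unchanged by taking a product with a smooth variety.
We use two theorems about it.
By the index formula of Franecki and Kapranov \cite{FK} (see \cite[Theorem 4.4]{MRW}),
\begin{equation}\label{eq:index}
\ML(X)=(-1)^{\dim X}\int_{X^\circ}\Eu_X .
\end{equation}
If $\widehat V$ is the affine cone over a projective variety $V$ and $H$ is a general hyperplane, then the formula of Brasselet, L\^e and Seade \cite{BLS} reads
\begin{equation}\label{eq:cone}
\Eu_{\widehat V}(0)=\int_{V\setminus H}\Eu_V .
\end{equation}

Since $Y$ is smooth, each point of $X$ lies on a secant line or a tangent line.
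We treat these separately.
Let $\widehat Y^*$ be the affine cone over $Y$ without its vertex, and let $T_yY$ be the embedded tangent space. Define
\[
\mathcal S=\{(x,y)\in\widehat Y^*\times\widehat Y^*: x\neq y,\ [x-y]\in X^\circ\}/\CC^*,
\qquad
\mathcal T=\{(y,p)\in Y\times X^\circ: p\in T_yY\}.
\]
Both spaces map to $X^\circ$.
We compute their Euler characteristics, then the fibers of the two maps, and then $\Eu_X$.

\begin{proposition}\label{prop:ST}
We have
\[
\chi(\mathcal S)=(-1)^NE(F)-\sum_{j\in I}(-1)^{m_j}(2^{m_j}-2)
\qquad\textrm{and}\qquad
\chi(\mathcal T)=(-1)^NL(G).
\]
\end{proposition}

\begin{proof}
A point of $\mathcal S$ is given by nonzero vectors $x_j,y_j\in\CC^{m_j}$, and
\[
p_a=x^a-y^a,\qquad p_+=\prod_j|x_j|^{d_j}-\prod_j|y_j|^{d_j}.
\]
The vectors are unique up to scaling each pair $(x_j,y_j)$, and up to multiplying the $x_j$ by an element of $K=\{\lambda\in(\CC^*)^k:\prod_j\lambda_j^{d_j}=1\}$.
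No pair $(x_{ji},y_{ji})$ is zero, since no $p_a$ vanishes.
Hence the ratios $t_{ji}=x_{ji}/y_{ji}\in\PP^1$ are defined up to $K$.

The conditions $p_a\neq0$ depend on $t$ alone.
They say that no product $t^a$ equals $1$ or has both $0$ and $\infty$ among its factors.
In particular, if $t$ contains both $0$ and $\infty$, then all such entries lie in a single vector $t_j$, and $j\in I$.

Assume for now that each $t_j$ has an entry in $\CC^*$, so that $K$ acts freely on $t$.
Fix the positions of the entries $0$ and $\infty$, and let $n_j$ be the number of other entries of $t_j$.
Modulo $K$, these entries form a point of the torus $\mathrm{Hom}(\Lambda(n),\CC^*)$ outside the hypersurfaces $t^a=1$, $a\in A(n)$.
By inclusion--exclusion, this complement has Euler characteristic $E(n)$.

The fiber $\mathcal F_t$ of $\mathcal S$ over $t$ arises by rescaling the pairs $(x_{ji},y_{ji})$.
It is the set of points of $\prod_j(\CC^*)^{m_j}/\CC^*$ with $p_+\neq0$.
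This inequality holds if and only if the ratios $\rho_j=|x_j|/|y_j|\in\PP^1$ are defined and $\rho$ lies in
\[
\Omega=\big(\CC^k\cup(\PP^1\setminus0)^k\big)\setminus W,\qquad W=\Big\{\rho\in(\CC^*)^k:\prod_j\rho_j^{d_j}=1\Big\}.
\]
Let $C_j\subset\PP^1$ be the set of entries of $t_j$. Put $r_j=|C_j|$ and $f_j=\one_{C_j}-(r_j-1)$.
Lemma~\ref{lem:push} below gives
\begin{equation}\label{eq:fiber}
\chi(\mathcal F_t)=(-1)^N\int_\Omega\prod_jf_j(\rho_j).
\end{equation}

Let $c_j=|C_j\cap\CC^*|$.
The integrals of $f_j$ over $\CC$, $\PP^1\setminus0$ and $\CC^*$ are $\one[\infty\notin C_j]$, $\one[0\notin C_j]$ and $c_j$, respectively.
To integrate over $W$, expand the product $\prod_jf_j$.
The term $\prod_j\one_{C_j}$ contributes nothing, because a point of $W\cap\prod_jC_j$ would give a product $t^a=1$.
The term whose only constant factor is the $j$th contributes $-d_j(r_j-1)\prod_{i\neq j}c_i$.
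A term with two or more constant factors is a sum of integrals of constants over translates of tori of positive dimension, so it contributes zero. Therefore
\begin{equation}\label{eq:weight}
(-1)^N\chi(\mathcal F_t)=\one[\infty\notin t]+\one[0\notin t]-\prod_jc_j+\sum_jd_j(r_j-1)\prod_{i\neq j}c_i .
\end{equation}

We now integrate \eqref{eq:weight} over $t$.
Record by $\theta^n$ a stratum on which $t_j$ has $n_j$ free entries in $\CC^*$.
Suppose that $s$ specified values from $\{0,\infty\}$ are allowed in $t_j$.
Then the weight $1$ in the $j$th factor contributes $\mu_{j,s}$.
For the weight $c_j$, we use
\[
c_j=\sum_{\emptyset\neq S\subseteq[m_j]}(-1)^{|S|-1}\,\one[\textrm{the } t_{ji} \textrm{ with } i\in S \textrm{ are equal and lie in }\CC^*].
\]
Repeating an entry imposes no new condition on $t$, so the entries in $S$ count as one free entry.
The weight $c_j$ thus contributes $\sum_S(-1)^{|S|-1}\theta_j(\theta_j+s)^{m_j-|S|}=\nu_{j,s}$.
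The integral of a product of such weights, one for each factor, is obtained by multiplying their contributions and applying $E$.

On the locus $\infty\notin t$ we have $r_j-1=c_j-\one[0\notin C_j]$.
So this locus contributes $\bar\mu_1+\bar\mu_0+\bar\nu_1(\sum_jg_{j,1}-1)$, and so does the locus $0\notin t$.
Their intersection contributes $2\bar\mu_0+\bar\nu_0(\sum_jg_{j,0}-1)$.
Inclusion--exclusion gives the first three terms of $F$.
If $t_j$ contains both $0$ and $\infty$, then $d_j=1$, $r_j=c_j+2$ and $r_l=c_l$ for $l\neq j$. Then \eqref{eq:weight} becomes
\[
\prod_{i\neq j}c_i+c_j\sum_{l\neq j}d_l(c_l-1)\prod_{i\neq j,l}c_i .
\]
Requiring both values in $t_j$ replaces $\mu_{j,s}$ and $\nu_{j,s}$ by $\mu_j''$ and $\nu_j''$.
This gives the last sum in $F$.

It remains to treat the case where some $t_j$ has no entry in $\CC^*$.
Then $j\in I$, and the supports of $x_j$ and $y_j$ are nonempty and complementary.
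Fix one of the $2^{m_j}-2$ choices of supports.
The other factors give two points $x',y'$ with nonzero entries in $Y'=\prod_{l\neq j}\PP^{b_l}$.
The fiber over $(x',y')$ is the complement, in $(\CC^*)^{m_j}/\CC^*$, of the hyperplane $x'_+|x_j|=y'_+|y_j|$.
Its Euler characteristic is $(-1)^{m_j-1}$ if $x'_+y'_+\neq0$, and zero otherwise.
Since $\chi(Y'^\circ)^2=1$, the formula for $\chi(\mathcal S)$ follows.

\smallskip
The argument for $\mathcal T$ is parallel.
Now $y_j\neq0$, and $p_a$ is the coefficient of $\varepsilon$ in $(y+\varepsilon x)^a$.
The vectors are unique up to scaling each pair $(x_j,y_j)$, and up to the substitutions $x_j\mapsto\lambda x_j+\lambda_jy_j$ with $\lambda\neq0$ and $\sum_jd_j\lambda_j=0$.
Again set $t_{ji}=x_{ji}/y_{ji}$.
The index $a$ selects $D$ entries of $t$, counted with multiplicity.
We have $p_a\neq0$ if and only if these entries are finite with nonzero sum, or exactly one of them is $\infty$.
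Hence $\infty$ occurs in at most one $t_j$, and then $j\in I$.

Each $t_j$ has a finite entry, and the substitutions act freely on $t$.
Fix the positions of $\infty$, and let $n_j$ count the finite entries of $t_j$.
The quotient is the complement, in $\PP(\mathrm{Hom}(\Lambda(n),\CC))$, of the hyperplanes given by $A(n)$.
It has Euler characteristic $L(n)$.
Formula \eqref{eq:fiber} holds with
\[
\Omega=\Big\{\rho\in\CC^k:\sum_jd_j\rho_j\neq0\Big\}\ \sqcup\ \bigsqcup_{j\in I}\{\rho_j=\infty,\ \rho_l\in\CC\textrm{ for }l\neq j\}.
\]
This time let $c_j=|C_j\cap\CC|$.
On the first piece of $\Omega$, the term $\prod_j\one_{C_j}$ contributes $\prod_jc_j$.
All other terms contribute zero, because the complement of a hyperplane in an affine space has $\chi=0$.
Since $f_j(\infty)=1-c_j$, we obtain
\[
(-1)^N\chi(\mathcal F_t)=\prod_jc_j-\sum_{j\in I}(c_j-1)\,\one[\infty\notin C_l\textrm{ for all }l\neq j].
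\]
Integrating over $t$ as before gives $L(G)$.
\end{proof}

The proof used the following computation for a single group of variables.

\begin{lemma}\label{lem:push}
Let $v_1,\ldots,v_m\in\CC^2\setminus0$ with $m\geq2$.
Let $C\subset\PP^1$ be the set of their classes, and let $r=|C|$.
For every $\rho\in\PP^1$, the set of $w\in(\CC^*)^m/\CC^*$ such that $\sum_iw_iv_i$ is nonzero with class $\rho$ has Euler characteristic
$(-1)^{m-1}\big(\one_C(\rho)-(r-1)\big)$.
\end{lemma}

\begin{example}
Let $k=1$, $m=2$, and let $t_1\neq t_2$ be finite and nonzero.
The fiber of $\mathcal S$ is the complement in $\CC^*$ of the roots of $(t_1+t_2w)^d-(1+w)^d$.
The conditions $t_1^d\neq1$ and $t_2^d\neq1$ ensure that this polynomial has $d$ distinct nonzero roots.
So $\chi(\mathcal F_t)=-d$, as \eqref{eq:weight} predicts.
\end{example}

\begin{proof}[Proof of Lemma~\ref{lem:push}]
Let $H_\rho$ be the set of $w$ for which $\sum_iw_iv_i$ lies on the line $\rho$.
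It is cut out by a linear form in which the coefficient of $w_i$ vanishes exactly when $[v_i]=\rho$.
Thus $\chi(H_\rho)=(-1)^m$ for $\rho\notin C$.
For $\rho\in C$, scaling a variable with zero coefficient is a free action, so $\chi(H_\rho)=0$.
Let $B=\{w:\sum_iw_iv_i=0\}$.
The torus is the disjoint union of $B$ and the sets $H_\rho\setminus B$. Hence
\[
0=\chi(B)+(-1)^m(2-r)-2\chi(B).
\]
So $\chi(B)=(-1)^m(2-r)$, and $\chi(H_\rho)-\chi(B)$ has the stated value.
\end{proof}

We next compare $\mathcal S$ and $\mathcal T$ with $X^\circ$.
For $J\in\mathcal J$, let $Z_J\subset X$ consist of the products of a rank two matrix in the groups $J$ and a rank one tensor in the other groups.
The matrix is symmetric if $|J|=1$.
The sets $Y$ and $Z_J$ are distinct orbits of $\prod_j\mathrm{GL}(m_j)$.
Put $\ell=\sum_{j\in I}b_j$.

\begin{proposition}\label{prop:fibers}
The fibers of $\mathcal S$ and $\mathcal T$ over $p\in X^\circ$ have the following Euler characteristics:
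\[
\begin{array}{ccccc}
\toprule
&p\in Y& p\in Z_J,\ |J|=1& p\in Z_J,\ |J|=2&\textrm{otherwise}\\
\midrule
(\mathcal S,\mathcal T)&(-1,\,1+\ell)&(0,2)&(2,2)&(2,0)\textrm{ or }(0,1)\\
\bottomrule
\end{array}
\]
\end{proposition}

\begin{proof}
Consider a secant or tangent presentation of $p$ by vectors $x_j,y_j$ as above.
Call one of the $D$ tensor slots \emph{active} if $x_j$ and $y_j$ are linearly independent for its group $j$.
If at most one slot is active, then $p\in Y$.
Otherwise, the flattening of $p$ at a slot has rank two if the slot is active, and rank one if it is not.
In that case $p$ determines the active slots, and also the point $[y_j]$ in each inactive slot.

Let $p\in Y$.
The secant presentations with no active slot form a copy of $\CC\setminus\{0,1\}$.
Those with an active slot $j\in I$ form the complement of a line in $\CC^{m_j}$, which has $\chi=0$.
Moreover, $p\in T_yY$ if and only if $y=p$, or $y$ differs from $p$ only in one factor $j\in I$.
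This gives $(-1,1+\ell)$.

If there are exactly two active slots, then $p\in Z_J$ for some $J$.
For $|J|=1$, the matrix is a quadratic form $vv'$ with independent linear factors.
Its presentations as a difference of two squares are parametrized by $\CC^*$.
Its points of tangency are $[v]$ and $[v']$.
For $|J|=2$, the secant presentations correspond to ordered pairs of distinct points on the projectivized column space $\PP^1$.
The points of tangency correspond to the points of this $\PP^1$.
Both sets have $\chi=2$.

Suppose that at least three slots are active.
The image of the flattening at an active slot is a secant or tangent line of the Segre variety of the other $D-1$ slots.
This line is not contained in the Segre variety, since two of those slots are active.
The Segre variety is cut out by quadrics, so it meets the line in exactly two points in the secant case, and in exactly one point in the tangent case.
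Hence $p$ determines the type of the presentation.
In the secant case, the two points determine the two summands of $p$, and there are two ways to order them.
In the tangent case, the flattenings at two different active slots determine the point of tangency.
\end{proof}

The last ingredient is the Euler obstruction.
Set $h_J=\min(b_i,b_j)$ for $J=\{i,j\}$, and $h_J=(b_j\bmod2)$ for $J=\{j\}$.
We will use two elementary facts.
The complement of a general hyperplane section of $\PP^{a-1}\times\PP^{b-1}$ has $\chi=\min(a,b)$, as one sees by projecting to the smaller factor.
The complement of a quadric of rank $r$ in a projective space has $\chi=(r\bmod2)$.

\begin{proposition}\label{prop:Eu}
If $D=2$, then $\dim X=2N+1-k$, and $\Eu_X$ equals $h_{[k]}$ on $Y$ and $1$ elsewhere.
If $D\geq3$, then $\dim X=2N+1$, and $\Eu_X$ equals $e_J=\min(|J|+1,N_J)$ on $Z_J$, equals
\[
e_0=\gamma+\ell-\delta+\tfrac12-\tfrac32(-1)^{N-\delta}+\sum_{J\in\mathcal J}(e_J-|J|-1)h_J
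\]
on $Y$, and equals $1$ elsewhere.
\end{proposition}

\begin{proof}
Let $o\in Y$ be the tensor whose only nonzero entry is the first one, and consider the affine chart where that entry is $1$.
Its translates under $\prod_j\mathrm{GL}(m_j)$ cover $X$.
The entries are indexed by the lattice points of the product of simplices
\[
\Pi=\{\alpha=(\alpha_1,\ldots,\alpha_k):\alpha_j\in\mathbb R_{\geq0}^{b_j},\ |\alpha_j|\leq d_j\}\subset\mathbb R^N.
\]
We use the following results of \cite[Sections 2 and 3]{KMZ}, which extend those of \cite{MOZ}.
There are polynomial coordinates $z_\alpha$ on the chart in which the mixture of $x,y\in\CC^N\subset Y$ with weights $\pi,1-\pi$ is given by
\[
z_\alpha=\pi x^\alpha+(1-\pi)y^\alpha\quad(|\alpha|=1),\qquad
z_\alpha=\pi(1-\pi)(1-2\pi)^{|\alpha|-2}(x-y)^\alpha\quad(|\alpha|\geq2).
\]
In these coordinates $X$ is $\CC^N\times\widehat V$.
Here $V$ is the projective toric variety given by the lattice points of $P=\{\alpha\in\Pi:|\alpha|\geq2\}$, and $P$ is a normal lattice polytope.

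For $J\in\mathcal J$, the points of $P$ supported in the blocks $J$ form a face.
Let $V_J\subseteq V$ be the corresponding toric subvariety.
It is a Segre variety $\PP^{b_i-1}\times\PP^{b_j-1}$ or a quadratic Veronese embedding of $\PP^{b_j-1}$, so $\chi(V_J\setminus H)=h_J$.
The parametrization shows that $Y$ is $\CC^N\times\{0\}$ and that $\CC^N\times(\widehat V_J\setminus0)\subseteq Z_J$.
If $D=2$, then $V=V_{[k]}$, and the claim follows from \eqref{eq:cone}.
From now on let $D\geq3$.

\smallskip
We first find the singularities of $V$.
There are three kinds of vertices $v$ of $P$.
If $v$ is a vertex of $\Pi$ with $|v|\geq3$, then its lattice neighbors along the edges of $\Pi$ lie in $P$.
They give a basis of $\ZZ^N$, so $V$ is smooth in the chart of $v$.
Such a vertex exists, so $\dim V=N$ and $V$ is the normal toric variety of $P$ for the lattice $\ZZ^N$.
If $v$ is interior to an edge of $\Pi$, then that edge is parallel to a coordinate axis.
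The $N-1$ facet normals of the edge and the functional $|\alpha|$ form a lattice basis, so the chart is again smooth.

Finally, let $v$ be a vertex of $\Pi$ with $|v|=2$, supported in the blocks $J\in\mathcal J$.
Use the slacks of the $N$ facets of $\Pi$ at $v$ as lattice coordinates.
They include $\sigma_j=d_j-|\alpha_j|$ for $j\in J$, and the $N_J$ coordinates $\alpha_f$ outside the blocks $J$.
With $\sigma_0=|\alpha|-2$, the cone of $P$ at $v$ is given by the nonnegativity of all slacks and the single relation
\[
\sigma_0+\sum_{j\in J}\sigma_j=\sum_f\alpha_f .
\]
So the chart is the product of an affine space and the cone over $\PP^{|J|}\times\PP^{N_J-1}$, and $V_J$ is the locus over the apex.
By \eqref{eq:cone}, $\Eu_V$ equals $e_J$ on $V_J$ and $1$ elsewhere.
Since $\Eu_X$ is constant on orbits, this proves the claims for points outside $Y$.

\smallskip
By \eqref{eq:cone}, the value on $Y$ is $\int_{V\setminus H}\Eu_V$.
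To compute it, we cover $V$ by simpler spaces.
For $y\in Y$, let $J(y)$ be the set of factors in which $y$ differs from $o$.
For a vector $w$, let $J(w)$ be the set of blocks in which $w$ is nonzero.
Consider the following torus-equivariant maps to $V$; coordinates that are not mentioned are zero.
\begin{enumerate}
\item[(a)] On $\{y\in Y:d(J(y))\geq2\}$, take the homogenized monomials $z_\alpha=y^\alpha$ for all $\alpha\in P$.
\item[(b)] On $\{w\in\PP^{N-1}:d(J(w))\geq2\}$, take $z_\alpha=w^\alpha$ for $|\alpha|=2$.
\item[(c)] For each $j\in I$, embed $\PP^{b_j-1}\times\PP^{N-b_j-1}$ by the quadratic monomials with $|\alpha_j|=1$.
\end{enumerate}
We claim that the Euler characteristics of the fibers of these maps add up to $|J|+1$ on $V_J$, and to $1$ elsewhere.

A torus orbit of $V$ outside $\bigcup_JV_J$ corresponds to a face of $P$ of the form $\Gamma\cap P$ or $\Gamma\cap\{|\alpha|=2\}$.
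Here $\Gamma$ is a face of $\Pi$ that has a vertex with $|\alpha|\geq3$.
In the second case, $\Gamma$ also has a vertex with $|\alpha|\leq1$.
The orbits of the first kind are the images under (a) of the orbits with $d(J(y))\geq3$.
The map is injective on each of them, by the lattice basis found above.

For the second kind, suppose first that $0\in\Gamma$.
These orbits are the images under (b) of the orbits with $d(J(w))\geq3$.
The map is injective on each of them: for any two nonzero coordinates $w_f,w_{f'}$, there is a nonzero $w_s$ such that both $w_sw_f$ and $w_sw_{f'}$ occur in (b).
If $0\notin\Gamma$, then $|\alpha_j|=1$ on $\Gamma$ for a unique $j\in I$.
These orbits are the images under (c) of the orbits of pairs $(w',w)$ with $d(J(w))\geq2$.

All remaining points of the three sources map into $\bigcup_JV_J$.
Over a point of $V_J$, the fiber of (a) is $\CC^{|J|}$ and the fiber of (b) is $(\CC^*)^{|J|-1}$.
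The maps (c) contribute two points if $|J|=2$, and none if $|J|=1$.
This proves the claim.

Under (a), the hyperplane $H$ pulls back to a general hyperplane section $H_o$ of $Y$ that is singular at $o$.
Under (b), it pulls back to the quadric $Q$ given by the quadratic part of $H_o$ at $o$.
The points removed in (a) and (b) lie on $H_o$ and $Q$.
Since $\sum_{j\in I}\min(b_j,N-b_j)=\ell-\delta$, we conclude that
\begin{equation}\label{eq:e0}
\int_{V\setminus H}\Eu_V=\chi(Y\setminus H_o)+\chi(\PP^{N-1}\setminus Q)+\ell-\delta+\sum_{J\in\mathcal J}(e_J-|J|-1)h_J .
\end{equation}

If $\delta=0$, then the dual variety of $Y$ is a hypersurface, and a general singular hyperplane section has exactly one singular point, which is nondegenerate \cite[Chapter 1]{GKZ}.
Hence $Q$ has rank $N$, and $\chi(Y\setminus H_o)=\gamma-(-1)^N$.

If $\delta>0$, then $Y=\PP^{b_j}\times Y'$ with $j\in I$ and $b_j>\dim Y'$.
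The matrix of $Q$ has a zero diagonal block of size $b_j$ and general off-diagonal blocks, so its rank is $2\dim Y'=N-\delta$.
A hyperplane section of $Y$ is given by $b_j+1$ hyperplane sections of $Y'$.
Its complement has Euler characteristic $\chi(Y')-\chi(B)$, where $B$ is their common intersection.
For a general section, $B$ is empty.
For $H_o$, all of the sections pass through the image $o'$ of $o$, and $b_j$ of them are general with this property, so $B=\{o'\}$.
Thus $\chi(Y\setminus H_o)=\gamma-1$.

In both cases, the first two terms on the right of \eqref{eq:e0} add up to $\gamma-1$ if $N-\delta$ is even, and to $\gamma+2$ if it is odd.
This gives the value $e_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=2$ and $Z=X\setminus Y$.
Propositions~\ref{prop:ST} and~\ref{prop:fibers} give $(-1)^NL(G)=2\chi(Z^\circ)+(-1)^N(1+\ell)$.
By \eqref{eq:index} and Proposition~\ref{prop:Eu},
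\begin{equation}\label{eq:matrix}
(-1)^{k+1}\ML(X)=\chi(Z^\circ)+(-1)^Nh_{[k]}=\tfrac12(-1)^N\big(L(G)-1-\ell+2h_{[k]}\big).
\end{equation}
For $d=(1,1)$ we have $\ell-2h_{[k]}=\delta$.
For $d=(2)$ we have $\ell=0$ and $2h_{[k]}-1=(-1)^{N+1}$.
This proves the first two formulas.

Let $D\geq3$.
Define $\psi$ on $X^\circ$ to be half the Euler characteristic of the fiber of $\mathcal S$ plus that of the fiber of $\mathcal T$.
By Proposition~\ref{prop:fibers}, $\psi$ equals $\ell+\frac12$ on $Y^\circ$, equals $|J|+1$ on $Z_J^\circ$, and equals $1$ elsewhere.
Integrating $\Eu_X=\psi+(\Eu_X-\psi)$ with Proposition~\ref{prop:Eu} gives
\begin{align*}
\int_{X^\circ}\Eu_X\,=\,\,&\tfrac12\chi(\mathcal S)+\chi(\mathcal T)+(-1)^N(\gamma-\delta)-\tfrac32(-1)^\delta\\
&+\sum_{J\in\mathcal J}(e_J-|J|-1)\big(\chi(Z_J^\circ)+(-1)^Nh_J\big).
\end{align*}
The set $Z_J^\circ$ is the product of the rank two locus of $X_J^\circ$ and a variety with Euler characteristic $(-1)^{N_J}$.
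So \eqref{eq:matrix}, applied to $X_J$, gives
\[
\chi(Z_J^\circ)+(-1)^Nh_J=(-1)^{N_J+|J|+1}\ML(X_J).
\]
Also $e_J-|J|-1=-\max(0,|J|+1-N_J)$.
Since $\dim X$ is odd, the ML degree is the negative of the integral.
Substituting Proposition~\ref{prop:ST} completes the proof.
\end{proof}

The argument is specific to two classes.
With three classes, the conditions $p_a\neq0$ become trinomial inequalities on the torus quotient, which is then no longer built from toric arrangements.
We do not treat that case.

\section{Coins, Symmetric Matrices and Binary Variables}\label{sec:cases}

We now evaluate the invariants $E$ and $L$ in the three cases of Corollary~\ref{cor:cases}.

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
For part 1, we have $k=1$, $m=2$, $N=1$, $\delta=0$ and $\gamma=2-d$. The sets $I$ and $\mathcal J$ are empty, and
\[
F=d\theta^2+(3d+1)\theta,\qquad G=2\theta^2-\theta .
\]
The definitions give $E(1)=-1$, $L(1)=1$ and $L(2)=1-d$.
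The number $E(2)$ is the Euler characteristic of $\{(s,c)\in(\CC^*)^2:cs^i\neq1\textrm{ for }0\leq i\leq d\}$.
The fiber over $s$ has $\chi=-e$ if $s$ is a root of unity of order $e\leq d$, and $\chi=-(d+1)$ otherwise.
Hence $E(2)=\sum_{e=1}^d(d+1-e)\varphi(e)$.
Theorem~\ref{thm:main} now gives the ML degree $4+\frac d2(E(2)-9)$.

For part 2, we have $G=\nu_{1,0}$.
By the proof of Proposition~\ref{prop:ST}, $L(G)$ is the integral of the number of distinct coordinates over
$\{t\in\PP^{m-1}:t_i+t_j\neq0\textrm{ for }i\leq j\}$.
Stratify this set by the partition of $[m]$ that records equal coordinates.
A stratum with $r$ blocks is the projectivized complement of the reflection arrangement of type $B_r$, which has $\chi=(-2)^{r-1}(r-1)!$.
Writing $S(m,r)$ for the Stirling numbers of the second kind, we get $L(G)=\sum_rS(m,r)\,r!\,(-2)^{r-1}$.
For $m\geq1$, this is the coefficient of $z^m/m!$ in
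\[
-\frac{1}{2(2e^z-1)}=\frac12-\frac1{2-e^{-z}}.
\]
The exponential generating function of $\mathrm{Fub}_m$ is $1/(2-e^z)$.
So $L(G)=(-1)^{m-1}\mathrm{Fub}_m$, and the claim follows.

For part 3, let all $m_j=2$ and all $d_j=1$.
If exactly $s$ entries of $n\in\{1,2\}^k$ equal $2$, then $A(n)$ is the vertex set of the $s$-cube.
We write $E_s$ and $L_s$ for its invariants.
The characteristic polynomials $P_s(q)$ of these configurations for $s=0,\ldots,4$ are
\begin{gather*}
q-1,\qquad (q-1)^2,\qquad q^3-4q^2+6q-3,\qquad q^4-8q^3+28q^2-44q+23,\\
q^5-16q^4+120q^3-460q^2+820q-465;
\end{gather*}
see the threshold arrangements in \cite{BEK}.
Since $L_s=P_s'(1)$, we have $(L_0,\ldots,L_4)=(1,0,1,-8,201)$.

The index $[\Lambda(n):\ZZ S]$ counts the points $t$ of the torus with $t^a=1$ for all $a\in S$.
Thus $E_s$ is a sum over the points $t$ for which $\{a:t^a=1\}$ has full rank, and each such point contributes the constant term of the characteristic polynomial of this set.
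The point $t=1$ contributes $P_s(0)$.
A simplex spanned by vertices of the $s$-cube has normalized volume at most $1$, $2$, $3$ for $s\leq2$, $s=3$, $s=4$, respectively. This bounds the order of $t$.
For $s=3$, there are two further points, given by the two regular tetrahedra, and each contributes $1$.
For $s=4$, there are ten points of order two, which fix the parity of a sum of three or four coordinates.
Each gives the matroid of the graph $K_{2,4}$ and contributes $-15$.
There are also $32$ points of order three. Each gives a simplex and contributes $-1$.
Hence $(E_0,\ldots,E_4)=(-1,1,-3,25,-647)$.

For $k=4$, collecting the terms of $F$ and $G$ gives
\begin{align*}
E(F)&=18E_4+160E_3+96E_2+124E_1+35E_0=-7\,845,\\
L(G)&=12L_4+36L_3-72L_2+40L_1-7L_0=2\,045 .
\end{align*}
Here $N=4$, $\gamma=8$ and $\delta=0$.
Each of the six pairs $J$ has $\kappa_J=-1$, and $X_J=\PP^3$ has ML degree one.
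The ML degree is therefore $\frac{7845}2-2045-8+\frac32+4-6=1869$.
\end{proof}

Since $\sum_{e\leq d}\varphi(e)\sim3d^2/\pi^2$, the ML degree in part 1 is asymptotic to $d^4/(2\pi^2)$.
In particular, it is not a quasi-polynomial in $d$.
By ML duality \cite{DR}, the number in part 2 is also the ML degree of the hypersurface of singular symmetric $m\times m$ matrices.

Table~\ref{tab:checks} evaluates Theorem~\ref{thm:main} for some small formats.
The first four rows can be checked independently.
For $2\times2\times2$ tensors, $X$ fills $\PP^7$.
In the next two rows, $X$ coincides with the variety of $3\times3$, respectively $4\times3$, matrices of rank at most two, whose ML degrees are $10$ and $26$ \cite{HRS,RW}.
The value $121$ for plane cubics was found numerically in \cite{ST}.
Together these rows test every term of the formula for $D\geq3$.

\begin{table}[h]
\[
\begin{array}{ccccccccc}
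\toprule
m&d&N&E(F)&L(G)&\gamma&\delta&\sum_J\kappa_J\ML(X_J)&\textrm{ML degree}\\
\midrule
(2,2,2)&(1,1,1)&3&17&-20&2&0&6&1\\
(2,3)&(2,1)&3&53&-13&2&1&0&10\\
(2,2,3)&(1,1,1)&4&-343&145&4&0&3&26\\
(3)&(3)&2&-355&55&3&0&0&121\\
(2,2,2,2)&(1,1,1,1)&4&-7\,845&2\,045&8&0&-6&1\,869\\
\bottomrule
\end{array}
\]
\caption{The terms of Theorem~\ref{thm:main} for five models with two classes.}\label{tab:checks}
\end{table}

\end{document}
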